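\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\from}[1]{\big/_{#1}\,}

\title{Quasi-Perfect Stackelberg Equilibrium:\\
A Correction and a Short Proof of the Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quasi-perfect Stackelberg equilibrium is meant to discipline play off the
equilibrium path in games with commitment. The main theorem about it, due to
Marchesi, Farina, Kroer, Gatti, and Sandholm, says that limits of Stackelberg
equilibria of perturbed sequence-form games are quasi-perfect. Their definition
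compares two sequences of payoffs without saying whether the comparison is term
by term or in the limit. We show that the termwise statement is false, already
in a $2\times2$ game. We give a short proof of the limit statement under the
original hypotheses, and in a sharper form: an exact termwise inequality holds
once the leader's trembles are kept on both sides. The proof replaces linear
programming duality with a change of variables and one telescoping identity.
\end{abstract}

\section{Introduction}

A Nash equilibrium of an extensive-form game can rest on irrational behavior at
information sets that are never reached. Trembling-hand refinements exclude such
behavior by testing strategies against small mistakes \citep{selten}. In a
\emph{quasi-perfect equilibrium (QPE)}, each player anticipates the mistakes of
the others but not her own \citep{vandamme}. \citet{ms} obtain QPEs as limits of
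equilibria of games in which each sequence of $d$ actions must have probability
at least $\epsilon^d$. \citet{ggm} characterize all QPEs by means of more general
lower bounds.

When a \emph{leader} can commit to a strategy before a \emph{follower} responds,
the solution concept to be refined is \emph{Stackelberg equilibrium (SE)}.
\citet{farina18} show that limits of SEs of perturbed games are SEs.
\citet{qpse} define \emph{quasi-perfect Stackelberg equilibrium (QPSE)} and state
that, for a broad family of perturbations, these limits are QPSEs. We call this
statement, their Theorem~1, the \emph{limit theorem}. Their proof is the only one
we know. It writes the follower's problem as a linear program, determines the
optimal dual solutions, and applies complementary slackness. Five lemmas, a
proposition, and an auxiliary theorem lead to a final argument by contradiction.

\textbf{Our contributions}. The definition of QPSE contains an inequality whose
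index $k$ is not quantified. If it is required for each $k$, as the analogy with
QPE suggests, then \emph{the limit theorem is false}, and some games have no QPSE
at all (Observations~\ref{obs:false} and~\ref{obs:none}). That version therefore
cannot be proved. If the inequality is required as $k\to\infty$, which is what
the continuity step of the original proof needs, then the theorem is true. We
prove it for all the games, perturbation schemes, and SEs of the original
statement (Theorem~\ref{thm:main}). Since a limit does not see payoffs below an
unreached information set, we prove more: an exact inequality for each $k$, which
gives the original one up to an error negligible relative to the probability of
reaching that set.

The proof is direct and uses two elementary lemmas. The first writes every
perturbed strategy of the follower as the image of an unconstrained one. The
second shows that the image is a best response exactly when the unconstrained
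strategy is a best response at every information set.

\section{Preliminaries}

We use the notation of \citet{qpse}. A \emph{Stackelberg extensive-form game
(SEFG)} $\Gamma$ is a finite game with perfect recall between a leader $\ell$ and
a follower $f$, possibly with chance moves. Player $i$ has information sets
$\cI_i$, behavioral strategies $\Pi_i$, and expected utility $u_i$. The action
sets $A(J)$ of different information sets $J$ are disjoint, and $\beta_a$ is the
probability that a strategy $\beta$ gives to action $a$. A strategy is
\emph{completely mixed} if all these probabilities are positive.

Let $\Sigma_i$ be the set of player $i$'s sequences of actions, including the
empty sequence $\sigma_\emptyset$. Let $\sigma_i(J)$ be the sequence that leads
to $J\in\cI_i$, and abbreviate its extension by $a\in A(J)$ to $Ja$. A
\emph{realization plan} \citep{stengel} is a function
$r:\Sigma_i\to\mathbb{R}_{\ge0}$ with
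\[
r(\sigma_\emptyset)=1,\qquad
r(\sigma_i(J))=\sum_{a\in A(J)}r(Ja)\quad\text{for all }J\in\cI_i .
\]
A strategy $\beta$ has the plan $r(\sigma)=\prod_{a\in\sigma}\beta_a$. We identify
completely mixed strategies with positive plans, through
$\beta_a=r(Ja)/r(\sigma_i(J))$. Utilities are bilinear in plans:
$u_i(r_\ell,r_f)=\sum u_i(\sigma_\ell,\sigma_f)r_\ell(\sigma_\ell)r_f(\sigma_f)$,
where $u_i(\sigma_\ell,\sigma_f)$ is the chance-weighted sum of the payoffs at the
leaves with those two sequences.

\begin{definition}\label{def:se}
A profile $(\pi_\ell,\pi_f)$ is an \emph{SE} if $\pi_f$ is a best response to
$\pi_\ell$ and every leader's strategy $\hat\pi_\ell$ has a best response
$\hat\pi_f$ with $u_\ell(\pi_\ell,\pi_f)\ge u_\ell(\hat\pi_\ell,\hat\pi_f)$. It is a
\emph{strong SE (SSE)} if this inequality holds for every $\hat\pi_\ell$ and every
best response $\hat\pi_f$ to it.
\end{definition}

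\section{Definition of Quasi-Perfect Stackelberg Equilibrium}

For $I,J\in\cI_\ell$, write $I\succeq J$ if $J$ equals or follows $I$. A
fictitious information set $I_\emptyset$ satisfies $I_\emptyset\succeq J$ for all
$J$. The strategy $\pi_\ell\from{I}\hat\pi_\ell$ plays $\hat\pi_\ell$ at each $J$
with $I\succeq J$, and $\pi_\ell$ elsewhere.

For a completely mixed $x\in\Pi_\ell$, let $u_{f,J}(x,\beta)$ be the follower's
expected utility conditional on reaching $J\in\cI_f$. By perfect recall, the
conditional distribution on the nodes of $J$ depends only on $x$ and chance. So
$u_{f,J}(x,\beta)$ is defined for all $\beta\in\Pi_f$ and depends on $\beta$ only
from $J$ onward.\footnote{As the definition presupposes, no information set is
ruled out by chance moves of probability zero.}

\begin{definition}\label{def:br}
A strategy $\beta\in\Pi_f$ is a \emph{$J$-best response} to a completely mixed
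$x\in\Pi_\ell$ if some maximizer of $u_{f,J}(x,\cdot)$ agrees with $\beta$ at $J$.
We write $\beta\in\BR^*(x)$ if this holds for all $J\in\cI_f$.
\end{definition}

An \emph{approximating sequence} for a strategy is a sequence of completely mixed
strategies converging to it.\footnote{\citet{qpse} ask only that the strategy be a
limit point. Requiring convergence strengthens Theorem~\ref{thm:main} and plays
no role in Observation~\ref{obs:false}.}

\begin{definition}\label{def:qpse}
A profile $(\pi_\ell,\pi_f)$ is a \emph{QPSE} if each strategy $\hat\pi_i$ of each
player can be assigned an approximating sequence $\{\hat\pi_{i,k}\}$ so that:
\begin{enumerate}[(i)]
\item $\pi_f\in\BR^*(\pi_{\ell,k})$ for all $k$;
\item for each $I\in\cI_\ell\cup\{I_\emptyset\}$ and $\hat\pi_\ell\in\Pi_\ell$,
some $\hat\pi_f$ lies in $\BR^*(\pi_{\ell,k}\from{I}\hat\pi_{\ell,k})$ for all $k$
and satisfies
\begin{equation}\label{eq:qpse}
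u_\ell\bigl(\pi_{\ell,k}\from{I}\pi_\ell,\ \pi_{f,k}\bigr)\ \ge\
u_\ell\bigl(\pi_{\ell,k}\from{I}\hat\pi_\ell,\ \hat\pi_{f,k}\bigr).
\end{equation}
\end{enumerate}
We speak of a \emph{termwise QPSE} if \eqref{eq:qpse} holds for each $k$, and of a
\emph{limit QPSE} if it holds between the limits of its two sides.
\end{definition}

This is Definition~4 of \citet{qpse} with the role of $k$ made explicit. The two
best-response conditions are given their strongest reading: they hold exactly,
for all $k$, with $\hat\pi_f$ independent of $k$.

\section{Perturbation Schemes and the Limit Theorem}

\begin{definition}[\citealp{qpse}]\label{def:pert}
A \emph{$\xi$-perturbation scheme} consists of positive numbers
$\xi_i(\epsilon,\sigma)$, for $i\in\{\ell,f\}$, $\epsilon\in(0,1]$, and
$\sigma\in\Sigma_i$, such that:
\begin{enumerate}[(i)]
\item each $\xi_i(\cdot,\sigma)$ is a polynomial;
\item $\xi_i(\epsilon,\sigma)\to0$ as $\epsilon\to0$, for
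$\sigma\ne\sigma_\emptyset$;
\item $\xi_i(\epsilon,Ja)/\xi_i(\epsilon,\sigma_i(J))\to0$ as $\epsilon\to0$, for
$J\in\cI_i$ and $a\in A(J)$.
\end{enumerate}
The game $\Gamma(\epsilon)$ restricts player $i$ to the set $R_i(\epsilon)$ of
plans $r\ge\xi_i(\epsilon,\cdot)$, which is assumed nonempty.
\end{definition}

Of the three requirements we use only (iii), in the form
\[
\delta(\epsilon):=\max_{i}\ \max_{J\in\cI_i}\ \sum_{a\in A(J)}
\frac{\xi_i(\epsilon,Ja)}{\xi_i(\epsilon,\sigma_i(J))}\ \longrightarrow\ 0
\qquad\text{as }\epsilon\to0 .
\]
Here is the main result. Its proof is in Section~\ref{sec:limits}.

\begin{theorem}\label{thm:main}
Fix an SEFG $\Gamma$ and a $\xi$-perturbation scheme. Let $\epsilon_k\to0$, and let
$(\pi_{\ell,k},\pi_{f,k})$ be an SE of $\Gamma(\epsilon_k)$. Every limit point
$(\pi_\ell,\pi_f)$ of these behavioral profiles is a limit QPSE of $\Gamma$.
Moreover, along a suitable subsequence converging to $(\pi_\ell,\pi_f)$:
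\begin{enumerate}[(a)]
\item $\pi_f\in\BR^*(\pi_{\ell,k})$ for all $k$.
\item Every $\hat\pi_\ell\in\Pi_\ell$ has an approximating sequence
$\{\hat\pi_{\ell,k}\}$ with the following property. For each
$I\in\cI_\ell\cup\{I_\emptyset\}$ there is a strategy $\hat\pi_f$, with an
approximating sequence $\{\hat\pi_{f,k}\}$, such that for all $k$ we have
$\hat\pi_f\in\BR^*(\pi_{\ell,k}\from{I}\hat\pi_{\ell,k})$ and
\begin{equation}\label{eq:exact}
u_\ell\bigl(\pi_{\ell,k},\ \pi_{f,k}\bigr)\ \ge\
u_\ell\bigl(\pi_{\ell,k}\from{I}\hat\pi_{\ell,k},\ \hat\pi_{f,k}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

Inequality~\eqref{eq:exact} is \eqref{eq:qpse} with the leader's trembles from $I$
onward kept on both sides. It remains informative off the equilibrium path.

\begin{corollary}\label{cor:error}
In part (b), let $p_k$ be the larger of the probabilities of reaching $I$ under
the two profiles in \eqref{eq:exact}, with $p_k=1$ for $I=I_\emptyset$. Then
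\eqref{eq:qpse} holds up to an additive error $o(p_k)$.
\end{corollary}

\begin{proof}
Passing from \eqref{eq:exact} to \eqref{eq:qpse} changes only the leader's action
probabilities from $I$ onward, each by $o(1)$. On either side, this affects
neither the plays that avoid $I$ nor the probabilities of the nodes of $I$. It
changes the expected payoff from each node of $I$ by $o(1)$.
\end{proof}

The error term cannot be dropped.

\begin{observation}\label{obs:false}
A limit of SEs, and even of SSEs, of $\xi$-perturbed games need not be a termwise
QPSE.
\end{observation}

\begin{proof}
The leader chooses a row and the follower, without observing it, a column. The
payoffs $(u_\ell,u_f)$ are
\[
\begin{array}{c|cc}
 & L & R\\\hline
A & (0,1) & (-1,0)\\
B & (0,0) & (0,1)
\end{array}
\]
Let $\xi_i(\epsilon,\sigma_\emptyset)=1$, and give each action the lower bound
$t=\epsilon/4$. If $A$ has probability $p$ and $R$ has probability $q$, then
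$u_\ell=-pq$. For $p<1/2$ the only best response is $q=1-t$, so
$u_\ell\le-t(1-t)<-t/2$. For $p\ge1/2$ we have $u_\ell\le-t/2$. At $p=1/2$ the
follower is indifferent, and $q=t$ gives $u_\ell=-t/2$. Hence $(p,q)=(1/2,t)$ is
an SSE of $\Gamma(\epsilon)$, with limit $(1/2,0)$.

Let $I$ be the leader's information set and let $\hat\pi_\ell=B$. The right side of
\eqref{eq:qpse} is $0$. The left side is negative for every completely mixed
$\pi_{f,k}$. So \eqref{eq:qpse} fails at every $k$, whatever sequences are chosen.
\end{proof}

The example locates the gap in the proof of \citet{qpse}. That proof passes by
continuity from a violation of \eqref{eq:qpse} to a violation of
\eqref{eq:exact}. The step is valid if the violation persists in the limit, but
here it tends to zero. A different choice of perturbations cannot repair the
termwise statement, by the following fact, proved in the Appendix.

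\begin{observation}\label{obs:none}
There is an SEFG with no termwise QPSE.
\end{observation}

Finally, in part (b) the sequence $\{\hat\pi_{f,k}\}$ may differ from
$\{\pi_{f,k}\}$ even when $\hat\pi_f=\pi_f$. The original proof takes the same
freedom, and Observation~\ref{obs:sep} in the Appendix shows that
\eqref{eq:exact} requires it. It has no effect on the limits in \eqref{eq:qpse}.

\section{Best Responses in $\xi$-Perturbed Games}

Fix $\epsilon$ with $\delta=\delta(\epsilon)<1$. Write
$\xi=\xi_f(\epsilon,\cdot)$ and $m_J=\sum_{a\in A(J)}\xi(Ja)$. For
$\beta\in\Pi_f$, define $r=T_\epsilon\beta$ from the root down by
$r(\sigma_\emptyset)=1$ and
\begin{equation}\label{eq:T}
r(Ja)=\xi(Ja)+s_J\,\beta_a,\qquad\text{where } s_J=r(\sigma_f(J))-m_J .
\end{equation}
In words, the follower first pays the lower bounds at $J$ and then divides the
surplus $s_J$ according to $\beta$. This adapts to the sequence form the usual
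description of strategies in the perturbed games of \citet{selten}.

\begin{lemma}\label{lem:T}
The map $T_\epsilon$ sends $\Pi_f$ onto $R_f(\epsilon)$, and every surplus $s_J$ is
positive. The action probabilities of $T_\epsilon\beta$ differ from those of
$\beta$ by at most $\delta$.
\end{lemma}

\begin{proof}
If $r(\sigma_f(J))\ge\xi(\sigma_f(J))$, then $m_J\le\delta\,r(\sigma_f(J))$, and so
$s_J>0$. Since $R_f(\epsilon)$ is nonempty, $\xi(\sigma_\emptyset)\le1$. Induction
from the root now gives $T_\epsilon\beta\ge\xi$, and summing \eqref{eq:T} over $a$
shows that $T_\epsilon\beta$ is a plan. Conversely, any $r\in R_f(\epsilon)$ has
$s_J>0$, and solving \eqref{eq:T} for $\beta$ gives a distribution on each $A(J)$.
Finally,
\[
\left|\frac{r(Ja)}{r(\sigma_f(J))}-\beta_a\right|
=\frac{|\xi(Ja)-m_J\beta_a|}{r(\sigma_f(J))}
\le\frac{m_J}{r(\sigma_f(J))}\le\delta .\qedhere
\]
\end{proof}

Now fix a completely mixed $x\in\Pi_\ell$ with plan $r_\ell$. Put
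$c(\sigma)=\sum_{\sigma_\ell}u_f(\sigma_\ell,\sigma)r_\ell(\sigma_\ell)$, so that
$u_f(x,r)=\sum_\sigma c(\sigma)r(\sigma)$. Define the follower's
backward-induction values by
\[
w(\sigma)=c(\sigma)+\sum_{J:\,\sigma_f(J)=\sigma}v_J,
\qquad v_J=\max_{a\in A(J)}w(Ja).
\]
The \emph{loss} of $a\in A(J)$ is $\Delta_a=v_J-w(Ja)\ge0$. Every information set
of the follower has an action of zero loss.

\begin{lemma}\label{lem:br}
For $\beta\in\Pi_f$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\beta\in\BR^*(x)$;
\item $\beta$ gives positive probability only to actions of zero loss;
\item $T_\epsilon\beta$ maximizes $u_f(x,\cdot)$ over $R_f(\epsilon)$.
\end{enumerate}
In particular, shrinking the support of a strategy in $\BR^*(x)$ keeps it in
$\BR^*(x)$.
\end{lemma}

\begin{proof}
Up to a positive factor independent of $\beta$, the utility $u_{f,J}(x,\beta)$ is
the sum of $c(\sigma)$ over the sequences $\sigma$ through $J$, each weighted by
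the product of its action probabilities from $J$ onward. By backward induction,
the maximum of this sum is $v_J$, and its maximum with play at $J$ fixed to $\beta$
is $\sum_{a\in A(J)}\beta_aw(Ja)=v_J-\sum_{a\in A(J)}\beta_a\Delta_a$. So (i) and
(ii) are equivalent.

For any plan $r$, the definition of $w$ and the equations
$r(\sigma_f(J))=\sum_ar(Ja)$ give
\begin{equation}\label{eq:loss}
u_f(x,r)=\sum_\sigma r(\sigma)w(\sigma)-\sum_J r(\sigma_f(J))\,v_J
=w(\sigma_\emptyset)-\sum_J\sum_{a\in A(J)}r(Ja)\Delta_a .
\end{equation}
By \eqref{eq:T}, $u_f(x,T_\epsilon\beta)$ is therefore a constant minus
$\sum_Js_J\sum_{a\in A(J)}\beta_a\Delta_a$. Since every $s_J$ is positive, this
sum is nonnegative and vanishes exactly when (ii) holds. Some strategy satisfies
(ii) and $T_\epsilon$ is onto, so (ii) and (iii) are equivalent.
\end{proof}

Identity~\eqref{eq:loss} is a form of the performance difference lemma
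\citep{kl}, and is related to counterfactual regret decompositions
\citep{cfr,laminar}. The implications (iii)$\Rightarrow$(ii) and
(ii)$\Rightarrow$(i) correspond to Theorem~2 and Lemma~4 of \citet{qpse}, where
the numbers $v_J$ arise as optimal dual variables.

\section{Limits of SEs in $\xi$-Perturbed Games are Limit QPSEs}\label{sec:limits}

The support argument in Step~1, and the idea in Step~2 of testing a deviation
inside the perturbed game, come from \citet{qpse}. Step~3 serves to make the
follower's response independent of $k$, on one subsequence for all deviations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\delta_k=\delta(\epsilon_k)$ and $T_k=T_{\epsilon_k}$. Pass to a subsequence
that converges to $(\pi_\ell,\pi_f)$ and has $\delta_k<1$.

\emph{Step 1: the follower.} By Lemmas~\ref{lem:T} and~\ref{lem:br},
$\pi_{f,k}=T_k\beta_k$ with $\beta_k\in\BR^*(\pi_{\ell,k})$ and $\beta_k\to\pi_f$.
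For large $k$ the support of $\pi_f$ is contained in that of $\beta_k$, so
$\pi_f\in\BR^*(\pi_{\ell,k})$. Discarding the earlier indices gives (a).

\emph{Step 2: one deviation.} Consider tuples $b=(\beta^I)$ of pure strategies of
the follower, indexed by $I\in\cI_\ell\cup\{I_\emptyset\}$. There are finitely
many. Say that $b$ \emph{deters} a completely mixed $x\in\Pi_\ell$ \emph{at $k$}
if, for all $I$,
\begin{equation}\label{eq:deter}
\beta^I\in\BR^*(\pi_{\ell,k}\from{I}x)
\quad\text{and}\quad
u_\ell(\pi_{\ell,k},\pi_{f,k})\ge
u_\ell\bigl(\pi_{\ell,k}\from{I}x,\ T_k\beta^I\bigr).
\end{equation}
We claim that some tuple deters $x$ at $k$ as soon as $\delta_k\le\min_ax_a$.

Fix $I$. The plan $r$ of $\pi_{\ell,k}\from{I}x$ lies in $R_\ell(\epsilon_k)$.
Indeed, it agrees with the plan of $\pi_{\ell,k}$ except on the sequences $Ja$ with
$I\succeq J$, and for these, induction on length gives
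\[
r(Ja)=x_a\,r(\sigma_\ell(J))\ge\delta_k\,\xi_\ell(\epsilon_k,\sigma_\ell(J))
\ge\xi_\ell(\epsilon_k,Ja).
\]
Definition~\ref{def:se} and the two lemmas now provide a strategy $\beta^I$,
possibly mixed, satisfying \eqref{eq:deter}. By \eqref{eq:T}, the plan
$T_k\beta^I$ is affine in the distribution used at any single information set,
because a sequence visits that set at most once. So we can replace these
distributions, one at a time, by actions in their supports without raising the
leader's payoff. This makes $\beta^I$ pure and preserves \eqref{eq:deter}.

\emph{Step 3: all deviations.} Let $D$ be the countable set of completely mixed
leader's strategies with rational probabilities. By Step~2, the pigeonhole
principle, and a diagonal argument, we can pass to a subsequence on which each
$x\in D$ is deterred by one fixed tuple at all large $k$. Let $D_b$ be the set of
$x\in D$ whose tuple is $b$, and let $D_{b,k}$ be the set of $x\in D_b$ that $b$
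deters at $k$. After discarding finitely many indices, $D_{b,k}$ is nonempty for
all $k$ whenever $D_b$ is nonempty.

Let $\hat\pi_\ell\in\Pi_\ell$. The finitely many sets $D_b$ have dense union, so
$\hat\pi_\ell$ lies in the closure of one of them, say with $b=(\beta^I)$. Each
point of $D_b$ is in $D_{b,k}$ for all large $k$, so the distance from
$\hat\pi_\ell$ to $D_{b,k}$ tends to zero. Choose $\hat\pi_{\ell,k}\in D_{b,k}$
converging to $\hat\pi_\ell$. Given $I$, set $\hat\pi_f=\beta^I$ and
$\hat\pi_{f,k}=T_k\beta^I$. This is an approximating sequence by
Lemma~\ref{lem:T}, and \eqref{eq:deter} is exactly (b).

It remains to check Definition~\ref{def:qpse}. Assign $\{\pi_{\ell,k}\}$ to
$\pi_\ell$, the sequences from (b) to the leader's other strategies, and any
approximating sequences to the follower's strategies. Condition (i) is (a). In
condition (ii), take $\hat\pi_f=\pi_f$ if $\hat\pi_\ell=\pi_\ell$. Otherwise take
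$\hat\pi_f$ from (b), and note that corresponding sides of \eqref{eq:qpse} and
\eqref{eq:exact} have the same limit.
\end{proof}

\section{Conclusions and Future Research}

The limit theorem is false when the leader's inequality is read term by term. It
is true in the limit, and it is true term by term if the leader counts her own
future trembles. The proof needs only backward induction, a change of variables,
and a diagonal subsequence. It does not use the assumption that the lower bounds
are polynomials.

Our counterexamples have tied payoffs, and we do not know whether the termwise
statement holds for generic payoffs. We also leave open whether properties (a)
and (b) characterize the limits of SEs of $\xi$-perturbed games, in analogy with
the result of \citet{ggm} for QPEs.

\section*{Appendix}

Nothing below is used in the proof of Theorem~\ref{thm:main}.

\subsection*{Omitted Proofs}

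\begin{proof}[Proof of Observation~\ref{obs:none}]
Chance sends the leader to $I_1$ or $I_2$ with equal probability. At $I_j$ she
chooses $a_j$, $b_j$, or $e_j$. The follower observes nothing and chooses $L$, $M$,
or $R$. These actions pay the follower $(-2,0,1)$ after $a_1$ or $a_2$, and
$(1,0,-2)$ otherwise. Let $p$ be the total probability that $a_1$ or $a_2$ is
played. The unique best response is $L$ for $p<1/3$, $M$ for $1/3<p<2/3$, and $R$
for $p>2/3$. The leader gets $-1$ at $(e_1,M)$, $(e_2,L)$, and $(e_2,R)$, and $0$
elsewhere.

Suppose that $(\pi_\ell,\pi_f)$ is a termwise QPSE. Let $\alpha_j$ be the
probability of $a_j$ in $\pi_\ell$, and let $\eta_{j,k}>0$ be that of $e_j$ in
$\pi_{\ell,k}$. Let $\mu_k$ and $\hat\mu_k$ be the probabilities of $M$ in
$\pi_{f,k}$ and $\hat\pi_{f,k}$.

At $I_1$, let the leader deviate to $a_1$ with probability $1-\alpha_2$ and to
$b_1$ otherwise. Under $\pi_{\ell,k}\from{I_1}\hat\pi_{\ell,k}$ we have $p\to1/2$,
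so $\hat\pi_f=M$ and $\hat\mu_k\to1$. The left side of \eqref{eq:qpse} is at most
$-\eta_{2,k}(1-\mu_k)/2$, and the right side equals $-\eta_{2,k}(1-\hat\mu_k)/2$.
Hence $\mu_k\ge\hat\mu_k$, and $\mu_k\to1$.

At $I_2$, let her deviate to $b_2$ if $\alpha_1\le1/2$ and to $a_2$ otherwise. Now
the limit of $p$ is at most $1/4$ or at least $3/4$, so $\hat\pi_f\in\{L,R\}$ and
$\hat\mu_k\to0$. The left side of \eqref{eq:qpse} is at most $-\eta_{1,k}\mu_k/2$,
and the right side equals $-\eta_{1,k}\hat\mu_k/2$. Hence $\mu_k\le\hat\mu_k$, and
$\mu_k\to0$, a contradiction.
\end{proof}

\begin{observation}\label{obs:sep}
Theorem~\ref{thm:main}(b) becomes false if $\hat\pi_{f,k}=\pi_{f,k}$ is required
whenever $\hat\pi_f=\pi_f$.
\end{observation}

\begin{proof}
The leader plays $A$ with probability $p$ and $B$ otherwise. The follower observes
nothing and plays $(L,M,R)$ with probabilities $(y_L,y_M,y_R)$. These actions pay
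the follower $(-1,0,1)$ after $A$ and $(1,0,-1)$ after $B$. The leader's utility is
$y_M-p\,y_R$. Give each action the lower bound $t=\epsilon/4$.

At $p=1/2$ the follower is indifferent, and $y=(1-3t,2t,t)$ gives the leader
$3t/2$. Every commitment has a best response with $y_M=t$, which gives her at most
$t$. So this profile is an SE, and its limit has $\pi_f=L$. The deviation
$\hat\pi_\ell=B$ forces $\hat\pi_f=L$. With a common completely mixed sequence for
the follower, \eqref{eq:exact} says that $A$ is at least as likely under
$\hat\pi_{\ell,k}$ as under $\pi_{\ell,k}$. These probabilities tend to $0$ and
$1/2$ respectively, a contradiction.
\end{proof}

\subsection*{Limits of SSEs}

\citet{qpse} also define a strong QPSE, in which \eqref{eq:qpse} is required for
every $\hat\pi_f$ that meets the best-response condition. Their Theorem~4 says that
limits of SSEs have this property. Observation~\ref{obs:false} refutes the
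termwise reading. The limit reading follows by letting $k\to\infty$ in the next
result.

\begin{theorem}
Suppose that the profiles in Theorem~\ref{thm:main} are SSEs. Along a suitable
subsequence converging to $(\pi_\ell,\pi_f)$, part (a) holds, and every
$\hat\pi_\ell$ has an approximating sequence such that \eqref{eq:exact} holds for
all $k$, all $I$, and all $\hat\pi_f\in\BR^*(\pi_{\ell,k}\from{I}\hat\pi_{\ell,k})$,
with $\hat\pi_{f,k}=T_k\hat\pi_f$. The sequence for $\pi_\ell$ is
$\{\pi_{\ell,k}\}$.
\end{theorem}

\begin{proof}
Take the subsequence from Step~1. Let $n$ bound the number of actions at any
information set, and discard the indices with $n\delta_k>1$. For
$\hat\pi_\ell\ne\pi_\ell$, let $\hat\pi_{\ell,k}$ mix $\hat\pi_\ell$ with the uniform
distribution at each information set, giving the latter weight $n\delta_k$. All its
action probabilities are at least $\delta_k$, so
$\pi_{\ell,k}\from{I}\hat\pi_{\ell,k}\in R_\ell(\epsilon_k)$ as in Step~2. For
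$\hat\pi_\ell=\pi_\ell$ this membership is immediate. By Lemma~\ref{lem:br},
$T_k\hat\pi_f$ is a best response to this strategy in $\Gamma(\epsilon_k)$, and the
definition of SSE gives \eqref{eq:exact}.
\end{proof}

\end{document}
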